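\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\Hs}{\mathbb H^3}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Liou}{\tilde{\mathbf S}}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Ep}{\operatorname{Ep}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Renormalized volume of arbitrary Jordan curves]{Universal Liouville action as a renormalized volume for arbitrary Jordan curves}
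\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeman, Bromberg, Vargas Pallete and Wang proved that the universal Liouville action of a $C^{5,\alpha}$ Jordan curve is four times the renormalized volume between its two Epstein--Poincar\'e surfaces, and Martino extended this to Weil--Petersson quasicircles. We remove all assumptions on the curve. For every Jordan curve and every cutoff in height, the truncated volume and renormalized volume converge in $[0,\infty]$, and the identity holds. In particular, finite volume characterizes Weil--Petersson quasicircles among Jordan curves. We also show that the volume is at most half of the action, with optimal constant, and that the truncated renormalized volume recovers the upper Minkowski dimension of the curve when this exceeds one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

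\section{Introduction}

A Jordan curve $\gamma$ separates the sphere $\Chat=\partial\Hs$ into two domains $\Omega$ and $\Omega^*$. The Poincar\'e metrics of these domains attach a horoball to each of their points. The envelopes of the two families of horoballs, introduced by Epstein \cite{Ep}, are the \emph{Epstein--Poincar\'e surfaces} $\Sigma_\Omega$ and $\Sigma_{\Omega^*}$. Their parametrizations, together with the identity on $\gamma$, form a continuous map $\Ep_\gamma\colon\Chat\to\overline{\Hs}$. The surfaces need not be immersed, but the product $H\,\dd a$ of the mean curvature and the signed area form is a smooth nonnegative $2$-form on $\Omega\cup\Omega^*$.

Bridgeman, Bromberg, Vargas Pallete and Wang \cite{BBVW} defined the signed volume $V(\gamma)$ between the two surfaces when $\gamma$ is asymptotically conformal, and the renormalized volume $V_R=V-\frac12\int H\,\dd a$ when $\gamma$ is a Weil--Petersson quasicircle. They compared $V_R$ with the universal Liouville action $\Liou$ of Takhtajan and Teo \cite{TT06}, which is $\pi$ times the Loewner energy \cite{W}. Their main theorem gives $\Liou=4V_R$ for $C^{5,\alpha}$ curves and $\Liou\ge4V_R$ for Weil--Petersson quasicircles. Martino \cite{Mar} recently proved equality for all Weil--Petersson quasicircles.

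The action is defined for every Jordan curve, and Weil--Petersson quasicircles are the curves for which it is finite. The results above assume this finiteness and do not tell whether the volume detects it. They allow an asymptotically conformal curve of infinite action to have finite volume, and for rougher curves they define neither $V$ nor $V_R$. Here we treat all Jordan curves, including those of positive area.

We use the upper half-space model $\Hs=\{(Z,\xi)\in\CC\times\mathbb R_+\}$ and assume $\infty\notin\gamma$. For $x\in\Hs$ outside the two surfaces, let $n_\gamma(x)$ be the winding number of $\Ep_\gamma$ about $x$, normalized so that the inclusion of $\Chat$ has winding number $1$. A \emph{cutoff} is a nondecreasing function $\eta\colon(0,\infty)\to[0,1]$ equal to $0$ near $0$ and to $1$ near $\infty$. It need not be continuous.

\begin{df}\label{df:main}
For $\eps>0$, the truncated volume and truncated renormalized volume of $\gamma$ are
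\begin{align*}
V_\eps(\gamma)&:=\int_{\Hs}\eta(\xi/\eps)\,n_\gamma\,\dd\!\vol,\\
V_{R,\eps}(\gamma)&:=V_\eps(\gamma)-\frac12\int_{\Sigma_\Omega\cup\Sigma_{\Omega^*}}\eta(\xi/\eps)\,H\,\dd a.
\end{align*}
\end{df}

By the degree formula, $V_\eps$ is the truncated volume of \cite[Sec.\,4.2]{BBVW}. So the limits below agree with the earlier definitions whenever those apply.

\begin{thm}[See Proposition~\ref{prop:WP} and Theorem~\ref{thm:lower}]\label{thm:main}
For every Jordan curve $\gamma\subset\CC$ and every cutoff, the limits $V(\gamma):=\lim_{\eps\to0}V_\eps(\gamma)$ and $V_R(\gamma):=\lim_{\eps\to0}V_{R,\eps}(\gamma)$ exist in $[0,\infty]$, and
\[
\Liou(\gamma)=4V_R(\gamma),\qquad V(\gamma)=\frac14\Liou(\gamma)+\frac12\int_{\Sigma_\Omega\cup\Sigma_{\Omega^*}}H\,\dd a.
\]
\end{thm}

Both limits are therefore independent of the cutoff and M\"obius invariant, which defines them also for curves through $\infty$.

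\begin{cor}
For a Jordan curve $\gamma$, each of the conditions $V(\gamma)<\infty$ and $V_R(\gamma)<\infty$ holds if and only if $\gamma$ is a Weil--Petersson quasicircle.
\end{cor}

The case of finite action in Theorem~\ref{thm:main} is Martino's theorem. We include a short direct proof, which uses neither a variational formula nor an approximation of the curve. The new case is that of infinite action. There $V_{R,\eps}$ is a difference of two divergent terms. For a fractal curve, the region at height about $\eps$ can contribute as much as everything above it, so the terms created by the cutoff cannot be treated as errors. We add an explicit exact form to the integrand so that these terms become pointwise nonnegative. The form depends on a point of $\gamma$, over which we average, and its positivity rests on the Kraus--Nehari bound for the Schwarzian derivative.

\bigskip

Our second topic is the comparison of the action with volumes that need no renormalization.

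\begin{thm}[See Section~\ref{sec:sharp}]\label{thm:sharp}
Every Jordan curve satisfies
\[
2V(\gamma)\le\Liou(\gamma)\le4V(\gamma),
\]
and the constant $2$ is optimal.
\end{thm}

We do not determine the optimal constant in the upper bound. The signed volume can be replaced there by the volume of a set. Let $M(\gamma)$ be the complement in $\Hs$ of all the open horoballs attached to points of $\Omega\cup\Omega^*$, and let $C(\gamma)$ be the convex hull of $\gamma$.

\begin{thm}[See Section~\ref{sec:hull}]\label{thm:hull}
Every Jordan curve satisfies
\[
\tfrac14\Liou(\gamma)\le V(\gamma)\le\vol M(\gamma)\le\vol C(\gamma).
\]
Moreover, $M(\gamma)$ has finite volume if and only if $\gamma$ is a Weil--Petersson quasicircle.
\end{thm}

The proof of Theorem~\ref{thm:main} is quantitative, and gives the rate of divergence for fractal curves.

\begin{thm}[See Section~\ref{sec:dim}]\label{thm:dim}
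If a Jordan curve $\gamma\subset\CC$ has upper Minkowski dimension $d>1$, then
\[
\limsup_{\eps\to0}\frac{\log V_{R,\eps}(\gamma)}{\log(1/\eps)}=d.
\]
\end{thm}

\bigskip

We close with some comments on related work. For convex co-compact manifolds, the relation between Liouville action and renormalized volume is developed in \cite{Kra,TT03,KS}. Brock and Vargas Pallete \cite{BV} express the Loewner energy of a $C^{2,\alpha}$ curve through a different $W$-volume, and Luo \cite{Luo} extends the identity of \cite{BBVW} to multiply connected domains with $C^{5,\alpha}$ boundary. The closest work to ours is \cite{Mar}. Our first step, which writes $V_\eps$ as an integral over the two surfaces, appears for Weil--Petersson curves in \cite[Sec.\,3]{Mar}. Martino then proves continuity of $V_R$ in the Weil--Petersson topology and invokes the identity for smooth curves.

Section~\ref{sec:prelim} recalls what we need about the action and the surfaces, and Section~\ref{sec:volume} computes the truncated volume. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, apart from an elementary inequality that we postpone to Section~\ref{sec:pointwise}. Section~\ref{sec:comparisons} contains the proofs of the other three theorems.

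\section{Preliminaries}\label{sec:prelim}

\subsection{Universal Liouville action}
Let $\Omega$ be the bounded component of $\Chat\smallsetminus\gamma$ and let $\D^*=\Chat\smallsetminus\overline\D$. Choose conformal maps $f\colon\D\to\Omega$ and $g\colon\D^*\to\Omega^*$ with $g(\infty)=\infty$. We write $\mathcal N(f)=f''/f'$ and $\mathcal S(f)=\mathcal N(f)'-\frac12\mathcal N(f)^2$. To treat both sides together, set
\[
f_+=f,\qquad f_-(\zeta)=g(1/\zeta),\qquad N_\pm=\mathcal N(f_\pm),\qquad M_+=N_+,\qquad M_-=N_-+2/\zeta.
\]
Then $M_-(\zeta)=-\zeta^{-2}\mathcal N(g)(1/\zeta)$, and both $M_\pm$ are holomorphic in $\D$. The universal Liouville action is
\begin{equation}\label{eq:action}
\Liou(\gamma)=\int_\D\bigl(|M_+|^2+|M_-|^2\bigr)\dd^2\zeta+4\pi\log\left|\frac{f'(0)}{g'(\infty)}\right|.
\end{equation}
It takes values in $[0,\infty]$, is M\"obius invariant, and is finite exactly for Weil--Petersson quasicircles \cite{TT06,W}.

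\subsection{Epstein--Poincar\'e surfaces}
Write the Poincar\'e metric of $\Omega\cup\Omega^*$ as $\rho=4R^{-2}|\dd z|^2$, so that $R\circ f_\pm=(1-|\zeta|^2)|f_\pm'|$. Let $\omega$ be its area form, and put
\[
s=\log R,\qquad \psi=-R_{\bar z},\qquad p=|\psi|^2,\qquad m=\frac{1+p}{2},\qquad T=\frac{R^4}{16}\,|\mathcal S(f_\pm^{-1})|^2 .
\]
We often omit the composition with $f_\pm$. Differentiating $R$ gives
\begin{gather}
\psi=\frac{f_\pm'}{|f_\pm'|}\Bigl(\zeta-\frac{1-|\zeta|^2}{2}\,\overline{N_\pm}\Bigr),\label{eq:psi}\\
RR_{z\bar z}=p-1,\qquad R^2|R_{zz}|^2=4T,\qquad |\dd s|_\rho^2=p,\qquad\Delta_\rho s=-1.\label{eq:liouville}
\end{gather}
The Kraus--Nehari bound $(1-|\zeta|^2)^2|\mathcal S(f_\pm)|\le6$ for univalent maps \cite{Neh} reads
\begin{equation}\label{eq:nehari}
T\le 9/4.
\end{equation}

We use the following facts from \cite{Ep} and \cite[Sec.\,3]{BBVW}. The map $\Ep_\gamma=(Z,\xi)$ is smooth on $\Omega\cup\Omega^*$, including at $\infty$, and is given by
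\[
\xi=\frac R{2m},\qquad Z=X+iY=z+\xi\psi .
\]
With respect to $\rho$ and the metric of $\Hs$, its derivative has singular values $|1\pm\sqrt T|$. We have $\dd a=(1-T)\,\omega$ and $H\,\dd a=T\omega$, and $\int T\omega<\infty$ if $\gamma$ is a Weil--Petersson quasicircle. The Euclidean unit normal has vertical component $(1-p)/(1+p)$, hence
\begin{equation}\label{eq:flux}
\xi^{-2}\,\dd X\wedge\dd Y=\frac{1-p}{2m}(1-T)\,\omega.
\end{equation}
Throughout, $h=\log\xi=s-\log(2m)$.

For $0<\varrho<1$, let $A_\varrho=\{\varrho\le|\zeta|<1\}$. By Koebe's theorems \cite[Ch.\,1]{Pom}, the functions $(1-|\zeta|^2)N_\pm$ and $p$ are bounded on $A_\varrho$, and $R$, $\xi$ and $\dist(f_\pm,\gamma)$ are comparable there. By \eqref{eq:psi},
\begin{equation}\label{eq:pN}
(1-p)^2\omega\le C\,(1+|N_\pm|^2)\,\dd^2\zeta\qquad\text{on }A_\varrho .
\end{equation}
The next lemma lets us integrate by parts without any regularity of $\gamma$.

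\begin{lemma}\label{lem:stokes}
Let $\lambda$ be a locally Lipschitz $1$-form on $A_\varrho$ with $|\lambda|_\rho+|\dd\lambda|_\rho=O(R^2)$. Then $\int_{A_\varrho}\dd\lambda=-\oint_{|\zeta|=\varrho}\lambda$.
\end{lemma}

\begin{proof}
The integral $\int_{A_\varrho}R^2\omega$ is four times the Euclidean area of the bounded set $f_\pm(A_\varrho)$. So $\dd\lambda$ is integrable, and $\int_\varrho^1\bigl(\oint_{|\zeta|=t}|\lambda|\bigr)\frac{2\,\dd t}{1-t^2}<\infty$. Hence $\oint_{|\zeta|=t}|\lambda|\to0$ along a sequence $t\to1$, and Stokes' theorem gives the claim.
\end{proof}

\section{Truncated volume for a Jordan curve}\label{sec:volume}

After rescaling $\eps$, we may assume that $\eta=0$ on $(0,1]$ and $\eta=1$ on $[\Lambda,\infty)$ for some $\Lambda>1$. Any such cutoff is a pointwise limit of smooth ones with the same $\Lambda$. Define functions of a real variable by
\[
\eta_\eps(h)=\eta(e^h/\eps),\qquad k(h)=2\int_0^\infty e^{-2t}\eta_\eps(h+t)\,\dd t,\qquad K(h)=\int_{-\infty}^hk .
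\]
Then $k'=2(k-\eta_\eps)$, and we use this formula to define $k'$ at the jumps of $\eta_\eps$. Since $\eta$ is nondecreasing,
\begin{equation}\label{eq:k}
0\le k'\le2k,\qquad k(h)\le\min(1,e^{2h}/\eps^2).
\end{equation}
For $h\ge\log(\Lambda\eps)$ we have
\begin{equation}\label{eq:K}
k(h)=1,\qquad K(h)=h+\log(1/\eps)+c_\eta,
\end{equation}
where $c_\eta$ is independent of $\eps$ and bounded in terms of $\Lambda$. We write $|\gamma|$ for the Euclidean area of $\gamma$.

\begin{lemma}\label{lem:formula}
For every Jordan curve $\gamma\subset\CC$, the integrals in Definition~\ref{df:main} converge absolutely, and
\[
4V_{R,\eps}(\gamma)=\int_{\Omega\cup\Omega^*}\Lag\,\omega+\frac{4|\gamma|}{\eps^2}\int_0^\infty\frac{\eta(t)}{t^3}\,\dd t,
\qquad \Lag:=k(h)\,\frac{1-p-2T}{m}+k'(h)\,T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nehari}, the Euclidean norm of the derivative of $\Ep_\gamma$ on $\CC\smallsetminus\gamma$ is at most $\frac52\cdot2\xi/R\le5$. The map is continuous and is the identity on $\gamma$. Splitting a segment at its first and last points on $\gamma$, we see that $\Ep_\gamma$ is Lipschitz on $\CC$. It is also smooth near $\infty$, so it extends to a Lipschitz map from the closed ball $\overline{\Hs}$ to a bounded subset of $\CC\times[0,\infty)$. The degree of this extension is $n_\gamma$, which is therefore integrable for Lebesgue measure. The set $\{\xi\ge\eps\}\subset\Omega\cup\Omega^*$ is compact, so both integrals converge. Also $\Lag\,\omega$ is integrable, as $\Lag=O(R^2)$ near $\gamma$.

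By dominated convergence we may now assume that $\eta$ is smooth. On the upper half-space,
\[
\eta(\xi/\eps)\,\dd\!\vol=-\dd\Bigl(\frac{k(\log\xi)}{2\xi^2}\,\dd X\wedge\dd Y\Bigr),
\qquad\frac{k(\log\xi)}{2\xi^2}=\int_\xi^\infty\frac{\eta(t/\eps)}{t^3}\,\dd t,
\]
and the last function is constant near $\xi=0$. The boundary orientation of $\partial\Hs$ is opposite to the complex one, and the Jacobian of $Z$ is $1$ almost everywhere on $\gamma$. The degree formula, Stokes' theorem and \eqref{eq:flux} give
\[
4V_\eps=\int_{\Omega\cup\Omega^*}k(h)\frac{1-p}{m}(1-T)\,\omega+\frac{4|\gamma|}{\eps^2}\int_0^\infty\frac{\eta(t)}{t^3}\,\dd t .
\]
Subtract $2\int\eta_\eps(h)T\omega$, and use $2\eta_\eps=2k-k'$ and $1-p+2m=2$.
\end{proof}

\section{Universal Liouville action as renormalized volume}\label{sec:main}

\subsection{Weil--Petersson quasicircles}
We begin with a direct proof of the known case.

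\begin{prop}[\cite{BBVW,Mar}]\label{prop:WP}
If $\Liou(\gamma)<\infty$, then $4V_{R,\eps}(\gamma)\to\Liou(\gamma)$ as $\eps\to0$.
\end{prop}

\begin{proof}
Quasicircles have zero area. The function $\Lag$ is bounded uniformly in $\eps$, so the two disks $|\zeta|<\varrho$ contribute $O(\varrho^2)$ to $\int\Lag\,\omega$. We integrate over the two copies of $A_\varrho$, let $\eps\to0$, and then let $\varrho\to0$. With $\hat s=s-\log2=h+\log m$, write
\[
\Lag=k(\hat s)(1-p)+k(h)\frac{(1-p)^2-4T}{1+p}+\Bigl[\bigl(k(h)-k(\hat s)\bigr)(1-p)+k'(h)T\Bigr].
\]
The bracket is bounded in absolute value by $2(1-p)^2+2T$, which is integrable by \eqref{eq:pN}. At each point it vanishes for small $\eps$. Hence its integral tends to $0$.

For the first term, we use $2\partial_\zeta s=N_\pm-2\bar\zeta/(1-|\zeta|^2)$ to get
\begin{align*}
(1-p)\,\omega&=\Bigl(\frac{4+4\Re(\zeta N_\pm)}{1-|\zeta|^2}-|N_\pm|^2\Bigr)\dd^2\zeta,\\
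2\,\dd s\wedge\dd\arg(\zeta f_\pm')&=\Bigl(2|N_\pm|^2+2\Re\frac{N_\pm}{\bar\zeta}-\frac{4+4\Re(\zeta N_\pm)}{1-|\zeta|^2}\Bigr)\dd^2\zeta .
\end{align*}
Since $N_\pm+1/\zeta=M_\pm\pm1/\zeta$, it follows that
\[
k(\hat s)(1-p)\,\omega+\dd\bigl(2K(\hat s)\,\dd\arg(\zeta f'_\pm)\bigr)=k(\hat s)\Bigl(|M_\pm|^2\pm2\Re\frac{M_\pm}{\bar\zeta}\Bigr)\dd^2\zeta .
\]
Apply Lemma~\ref{lem:stokes} and add the results for the two signs. The function $\zeta f'_\pm$ has winding number $\pm1$ on $|\zeta|=\varrho$, so the constants in \eqref{eq:K} cancel. The function $M_\pm/\bar\zeta$ has mean zero on every circle about $0$. Thus, as $\eps\to0$, the first term contributes
\[
\sum_\pm\Bigl(\int_{A_\varrho}|M_\pm|^2\dd^2\zeta+\oint_{|\zeta|=\varrho}2s\,\dd\arg(\zeta f_\pm')\Bigr)=\Liou(\gamma)-8\pi\log(1/\varrho)+o(1).
\]
Here $o(1)$ refers to $\varrho\to0$, and we used $R\circ f_+\to|f'(0)|$ and $R\circ f_-\sim|g'(\infty)|/|\zeta|^2$.

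By \eqref{eq:liouville}, the Jacobian of $z\mapsto\psi(z)$ is $((1-p)^2-4T)/R^2$. By dominated convergence, the integral of the second term therefore tends to the integral over $A_\varrho$ of the pullback of
\[
\frac{4\,\dd^2\psi}{1+|\psi|^2}=\dd\bigl(2\log(1+|\psi|^2)\,\dd\arg\psi\bigr).
\]
As $M_\pm$ is holomorphic and square integrable, $(1-|\zeta|^2)N_\pm\to0$ when $|\zeta|\to1$. By \eqref{eq:psi}, $|\psi|\to1$, and $\psi$ has winding number $\pm1$ on circles close to $\partial\D$. The degree formula shows that the integral equals
\[
\pm4\pi\log2-\oint_{|\zeta|=\varrho}2\log(1+|\psi|^2)\,\dd\arg\psi .
\]
For $f_+$ the last integral is $o(1)$. For $f_-$, we have $|\psi|\sim1/\varrho$ on $|\zeta|=\varrho$, with winding number $-1$. So the second term contributes $8\pi\log(1/\varrho)+o(1)$ in total. Adding the contributions proves the proposition.
\end{proof}

\subsection{Adding an exact form}\label{sec:form}
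Now let $\gamma$ be any Jordan curve, and suppose for the moment that $\eta$ is smooth. Fix $\zeta_0\in\partial\D$. We use the upper half-plane coordinate
\[
w=x+iy=i\,\frac{\zeta_0+\zeta}{\zeta_0-\zeta}
\]
and write $F(w)=f_\pm(\zeta)$, so that $R=2y|F'|$. Set
\[
\ee=\frac{\dd w}{y},\qquad v=iy\,\mathcal N(F),\qquad\phi=1+v=2iy\,\partial_ws,\qquad\Theta=y^2\mathcal S(F),\qquad P=\Theta-\frac{v\phi}2 .
\]
Then $|\phi|^2=p$ and $|\Theta|^2=T$. The zero set of $\phi$ has measure zero, because $\Delta_\rho s=-1$. Off this set, introduce real quantities by
\[
\phi=\phi_1+i\phi_2=qe^{i\theta},\qquad\Theta=-e^{2i\theta}(\tau+i\sigma),\qquad\nu=\frac{|v|^2}2=m-\phi_1,
\]
where $q=\sqrt p$. In particular $T=\tau^2+\sigma^2$ and $p-\phi_1=\nu+m-1$. We also put
\begin{equation}\label{eq:J}
J:=|P|^2-\frac\nu2=T+(p-\phi_1)\tau+\phi_2\sigma+(m-1)\nu .
\end{equation}

Differentiating, with $y^2\mathcal N(F)'=\Theta-v^2/2$ and $\dd h=\dd s-\Re(\bar\phi\,\dd\phi)/m$, we find
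\begin{equation}\label{eq:differentials}
\begin{aligned}
\dd s&=\Im(\phi\,\ee),&\dd\arg F'&=\Im(-iv\,\ee),\\
\dd\phi&=iP\,\ee+\tfrac i2v\,\bar\ee,\qquad&\dd h&=m^{-1}\Im\bigl((\phi+\bar\phi\,\Theta)\ee\bigr).
\end{aligned}
\end{equation}
Since $\ee\wedge\bar\ee=-2i\omega$ and $\Im(a\ee)\wedge\Im(b\ee)=\Im(a\bar b)\,\omega$, these imply
\begin{equation}\label{eq:wedges}
\begin{gathered}
\dd\phi_1\wedge\dd\phi_2=J\omega,\qquad \dd h\wedge\dd\arg F'=\Bigl(\nu+\frac{m-1+T-J}{m}\Bigr)\omega,\\
\dd s\wedge\dd\log q=\dd h\wedge\dd\log q=-\sigma\,\omega,\\
\dd s\wedge\dd\theta=(\tau+\nu)\,\omega,\qquad\dd h\wedge\dd\theta=(\tau+\nu-J/m)\,\omega .
\end{gathered}
\end{equation}

We next define a $1$-form on the punctured $\phi$-plane. Let $t=(1-q)_+$. Let $\delta=2(m-1-\log m)\ge0$ for $q\le1$, and $\delta=0$ for $q\ge1$. Put
\[
\mu:=\Im(\bar v\,\dd v)-\delta\,\dd\theta+\dd(t^2\phi_2).
\]
In polar coordinates, $\mu=mr\,\dd\theta-\beta\phi_2\,\dd\log q$, where
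\begin{equation}\label{eq:rbeta}
mr=p-\phi_1-\delta+t^2\phi_1,\qquad\beta=1-t^2+2qt .
\end{equation}
Moreover $\dd\mu=2\max(1,1/m)\,\dd\phi_1\wedge\dd\phi_2$. We pull $\mu$ back by $\phi$ and set
\[
\lambda:=2K(h)\,\dd\arg F'+k(h)\,\mu .
\]

\begin{lemma}\label{lem:identity}
Almost everywhere on $\Omega\cup\Omega^*$,
\[
\Lag\,\omega+\dd\lambda=\bigl(\eta_\eps(h)\,U+k'(h)\,Q\bigr)\omega,
\]
where
\begin{equation}\label{eq:UQ}
U=2\nu+2(1-1/m)_+J,\qquad Q=\frac U2+T+r\bigl(m(\tau+\nu)-J\bigr)+\beta\phi_2\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We have $\dd\lambda=2k\,\dd h\wedge\dd\arg F'+k\,\dd\mu+k'\,\dd h\wedge\mu$. By \eqref{eq:wedges} and $1-p=2-2m$, the coefficient of $k\,\omega$ in $\Lag\,\omega+\dd\lambda$ is $2\nu-2J/m+2\max(1,1/m)J=U$. The coefficient of $k'\omega$ is $Q-U/2$. It remains to substitute $k=\eta_\eps+k'/2$.
\end{proof}

The form $\mu$ was chosen for the following inequality, which is proved in Section~\ref{sec:pointwise}.

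\begin{prop}\label{prop:Q}
If $\phi\ne0$ and $\tau^2+\sigma^2\le9/4$, then $Q\ge0$.
\end{prop}

The form $\lambda$ is singular at $\infty$ and at the zeros of $\phi$. We cut out the first singularity and show that the others have a favorable sign. Near the pole, $s\circ f_-+2\log|\zeta|$ is smooth. So for large $s_0$, the set $B=\{s\ge s_0\}$ is a smooth closed disk about $\infty$ contained in $f_-(\{|\zeta|<1/2\})$. Fix such an $s_0$ and let $D=(\Omega\cup\Omega^*)\smallsetminus B$. We take $\eps$ so small that $\xi>\Lambda\eps$ on $f_\pm(\{|\zeta|\le1/2\})$. For the rest of this section, $C$ denotes constants that depend only on $f$, $g$, $s_0$ and $\Lambda$.

\begin{lemma}\label{lem:dlambda}
The form $\dd\lambda$ is integrable on $D\smallsetminus\{\phi=0\}$, and its integral is at most $8\pi\log(1/\eps)+C$.
\end{lemma}

\begin{proof}
Let $\delta_0=2\log2-1>0$ be the value of $\delta$ at $\phi=0$, and put $\lambda_0=\lambda+\delta_0k(s)\,\dd\theta$. When $p=0$ we have $h=s$. So near $p=0$, the difference $\delta_0k(s)-\delta k(h)$ is $p$ times a smooth function of $(s,p)$. The form $p\,\dd\theta=\Im(\bar\phi\,\dd\phi)$ is smooth, and $t^2\phi_2$ is a $C^{1,1}$ function of $\phi$. Hence $\lambda_0$ is locally Lipschitz on $D\cup\partial B$.

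On $D$ the functions $\phi$ and $\Theta$ are bounded independently of $\zeta_0$, and so are the $\rho$-norms of the forms in \eqref{eq:differentials}. Near $\gamma$, the functions $k$ and $K$ are evaluated where they are constant multiples of $h\mapsto e^{2h}$. Thus $|\lambda_0|_\rho+|\dd\lambda_0|_\rho=O(R^2)$ for fixed $\eps$. By Lemma~\ref{lem:stokes} there is no boundary term on $\gamma$, and \eqref{eq:K} gives
\[
\int_D\dd\lambda_0=-\oint_{\partial B}\lambda_0\le-2\log(1/\eps)\oint_{\partial B}\dd\arg F'+C=8\pi\log(1/\eps)+C,
\]
because $F'$ has a double pole in $F^{-1}(B)$.

It remains to show that $\int_Dk'(s)\,\dd s\wedge\dd\theta\ge0$. This integral converges absolutely by \eqref{eq:k} and \eqref{eq:wedges}. By the coarea formula it equals
\[
-\int_{-\infty}^{s_0}k'(c)\Bigl(\oint_{\partial\{s>c\}}\dd\theta\Bigr)\dd c .
\]
Since $s\to-\infty$ at $\gamma$, a regular level set of $s$ is a finite union of smooth Jordan curves in the two half-planes. The function $s$ is strictly superharmonic, with value $+\infty$ at the pole. Hence $s>c$ inside each of these curves, and they are oriented counterclockwise. The Euclidean gradient $\nabla s$ is normal to them, so it turns by $2\pi$ along each. As $\phi=iy\,\overline{\nabla s}$, each curve contributes $-2\pi$ to $\oint\dd\theta$. We conclude by Sard's theorem and $k'\ge0$.
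\end{proof}

\subsection{Lower bound for a general Jordan curve}

\begin{thm}\label{thm:lower}
For every Jordan curve $\gamma\subset\CC$ and every cutoff, there is a constant $C$ such that for all small $\eps$,
\[
4V_{R,\eps}(\gamma)\ge\frac14\sum_\pm\int_\D\eta\Bigl(\frac{\xi\circ f_\pm}{\eps}\Bigr)|M_\pm|^2\,\dd^2\zeta+\frac{2|\gamma|}{\Lambda^2\eps^2}-C .
\]
\end{thm}

\begin{proof}
Our constants and the range of $\eps$ depend on $\eta$ only through $\Lambda$, so we may assume that $\eta$ is smooth. The disk $B$ contributes a bounded amount to $\int\Lag\,\omega$. By Lemmas~\ref{lem:formula}, \ref{lem:identity} and \ref{lem:dlambda}, Proposition~\ref{prop:Q} and \eqref{eq:nehari},
\begin{equation}\label{eq:beforeaverage}
4V_{R,\eps}\ge\int_D\eta_\eps(h)\,U\omega-8\pi\log(1/\eps)+\frac{2|\gamma|}{\Lambda^2\eps^2}-C .
\end{equation}
Put $\alpha=(1-1/m)_+=(q^2-1)_+/(q^2+1)$, which does not depend on $\zeta_0$. From $J\ge-\nu/2$ we get $U\ge(1-\alpha/2)|v|^2\ge0$. So we may replace $D$ by the two copies of $A=A_{1/2}$. By \eqref{eq:psi},
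\[
\alpha\le\min\bigl(1,(q-1)_+\bigr)\le\min\bigl(1,\tfrac12(1-|\zeta|^2)|N_\pm|\bigr).
\]

We now average over $\zeta_0\in\partial\D$. The chain rule gives $|v|^2\omega=|N_\pm+2/(\zeta-\zeta_0)|^2\,\dd^2\zeta$. The averages of $(\zeta-\zeta_0)^{-1}$ and $|\zeta-\zeta_0|^{-2}$ are $0$ and $(1-|\zeta|^2)^{-1}$. Hence the average of $U\omega$ is at least
\begin{equation}\label{eq:average}
\Bigl(1-\frac\alpha2\Bigr)\Bigl(|N_\pm|^2+\frac4{1-|\zeta|^2}\Bigr)\dd^2\zeta\ge\Bigl(\frac12|N_\pm|^2-|N_\pm|+\frac4{1-|\zeta|^2}\Bigr)\dd^2\zeta .
\end{equation}

The last term compensates the logarithm in \eqref{eq:beforeaverage}. On a given ray from $0$, let $\varrho_1>1/2$ be the first radius where $\xi=\Lambda\eps$. Up to this radius $\eta_\eps(h)=1$, and at this radius $s\le\log\eps+C$. Since $\log(1-|\zeta|^2)=s-\log|f'_\pm|$,
\[
\int_{1/2}^{\varrho_1}\frac{4\varrho\,\dd\varrho}{1-\varrho^2}=2\Bigl[\log|f_\pm'|-s\Bigr]_{1/2}^{\varrho_1}\ge2\log(1/\eps)-C-4\int_{1/2}^{\varrho_1}|N_\pm|\,\varrho\,\dd\varrho .
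\]
Integrating over the rays gives
\[
\int_A\eta_\eps(h)\frac{4\,\dd^2\zeta}{1-|\zeta|^2}\ge4\pi\log(1/\eps)-C-4\int_A\eta_\eps(h)|N_\pm|\,\dd^2\zeta .
\]
Insert this and \eqref{eq:average} into the average of \eqref{eq:beforeaverage}. The logarithms cancel, and we obtain
\[
4V_{R,\eps}\ge\sum_\pm\int_A\eta_\eps(h)\Bigl(\frac12|N_\pm|^2-5|N_\pm|\Bigr)\dd^2\zeta+\frac{2|\gamma|}{\Lambda^2\eps^2}-C .
\]
On $A$ we have $|N_\pm-M_\pm|\le4$, so $\frac12|N_\pm|^2-5|N_\pm|\ge\frac14|M_\pm|^2-C$. Since $M_\pm$ is bounded on $\D\smallsetminus A$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Liou(\gamma)=\infty$, then $V_{R,\eps}\to\infty$ by \eqref{eq:action}, Theorem~\ref{thm:lower} and monotone convergence. With Proposition~\ref{prop:WP}, this shows that $4V_{R,\eps}\to\Liou(\gamma)$ for every $\gamma$. Finally, $2(V_\eps-V_{R,\eps})$ increases to $\int H\,\dd a$, because $H\,\dd a\ge0$.
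\end{proof}

\section{Comparisons to volume, convex hull and dimension}\label{sec:comparisons}

\subsection{Action and volume}\label{sec:sharp}
The Grunsky coefficients of $f$ are defined by
\[
\log\frac{f(\zeta)-f(\zeta')}{\zeta-\zeta'}=-\sum_{j,l\ge0}b_{jl}\,\zeta^j\zeta'^{\,l}.
\]
Let $G=(\sqrt{jl}\,b_{jl})_{j,l\ge1}$. For a Weil--Petersson quasicircle, $G$ is Hilbert--Schmidt of operator norm less than $1$, and by \cite[Ch.\,2, Thm.\,3.8]{TT06},
\begin{equation}\label{eq:grunsky}
\Liou(\gamma)=-12\pi\log\det(I-G^*G)\ge12\pi\sum_{j,l\ge1}jl\,|b_{jl}|^2 .
\end{equation}
This inequality is also used in \cite{Mar}, for a comparison with renormalized area.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound we may assume that $\Liou(\gamma)<\infty$. We use the classical identity $\mathcal S(f)(\zeta)=-6\sum jl\,b_{jl}\zeta^{j+l-2}$, and
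\[
\int_\D|\zeta|^{2n-4}\frac{(1-|\zeta|^2)^2}4\,\dd^2\zeta=\frac{\pi}{2(n^3-n)},\qquad\sum_{j+l=n}jl=\frac{n^3-n}6 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:grunsky} give
\begin{equation}\label{eq:HS}
\int_{\Sigma_\Omega}H\,\dd a=18\pi\sum_{n\ge2}\frac{\bigl|\sum_{j+l=n}jl\,b_{jl}\bigr|^2}{n^3-n}\le3\pi\sum_{j,l\ge1}jl\,|b_{jl}|^2\le\frac14\Liou(\gamma).
\end{equation}
By M\"obius invariance the same bound holds for $\Sigma_{\Omega^*}$. Theorem~\ref{thm:main} now gives $V\le\Liou/2$.

For optimality, take the ellipses given by $g(z)=z+a/z$ with $a\downarrow0$. The map $1/g(1/\zeta)=\zeta/(1+a\zeta^2)$ has $G=\operatorname{diag}(a,a^2,\dots)$, so $\Liou\sim12\pi a^2$. The term $n=2$ in \eqref{eq:HS} is $3\pi|b_{11}|^2$, so $\int_{\Sigma_{\Omega^*}}H\,\dd a\ge3\pi a^2$. The first-order formula for nearly circular domains gives $f(\zeta)=\zeta+a\zeta^3+o(a)$ locally uniformly. So $|b_{11}|\sim a$ for $f$ as well. Hence $V\ge(6\pi+o(1))a^2$, and $\Liou/V\to2$.
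\end{proof}

\subsection{Horoballs and the convex hull}\label{sec:hull}

\begin{lemma}\label{lem:winding}
Let $x\in\Hs\smallsetminus(\Sigma_\Omega\cup\Sigma_{\Omega^*})$. Then $1-n_\gamma(x)$ is the number of components of the set of $z\in\Omega\cup\Omega^*$ whose open horoball contains $x$.
\end{lemma}

\begin{proof}
Use the ball model with $x=0$, and write $\rho$ as $e^{2u}$ times the round metric. The set in question is $\{u<0\}$. In this model the Epstein map is \cite{Ep}
\[
\Ep_\gamma(z)=\frac{(|\nabla u|^2+e^{2u}-1)\,z+2\nabla u}{|\nabla u|^2+(e^u+1)^2}.
\]
Since it omits the origin, $0$ is a regular value of $u$. We have $u\to+\infty$ at $\gamma$ and $\Delta u=1+e^{2u}>0$. By the maximum principle, $E=\{u\le0\}$ is a finite union of disjoint closed disks.

The self-map $-\Ep_\gamma/|\Ep_\gamma|$ of the sphere has degree $-n_\gamma(x)$, hence Lefschetz number $1-n_\gamma(x)$. Its fixed points are the critical points of $u$ in $E$, and near them it moves points in the direction of $-\nabla u$. So its total fixed point index is the total index of $\nabla u$ on $E$. By the Poincar\'e--Hopf theorem this is $\chi(E)$, the number of disks.
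\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The two surfaces have zero volume. By Lemma~\ref{lem:winding}, $\max(n_\gamma,0)$ is almost everywhere the indicator function of $M(\gamma)$. So $V(\gamma)\le\vol M(\gamma)$. Suppose $x\notin C(\gamma)$. In the ball model centered at $x$, one of the two domains contains a round disk larger than a hemisphere. By the Schwarz lemma $u<0$ at its center, so $x\notin M(\gamma)$. With Theorem~\ref{thm:main}, this proves the inequalities. In particular, $\vol M(\gamma)<\infty$ implies $\Liou(\gamma)<\infty$.

Conversely, let $\gamma$ be a Weil--Petersson quasicircle. By \cite[Sec.\,4.2]{BBVW}, $\Ep_\gamma$ has a continuous extension to $\overline{\Hs}$ that maps $\Hs$ differentiably into $\Hs$ and has nonnegative Jacobian near $\gamma$. Hence $n_\gamma\ge0$ below some height. Above that height $n_\gamma$ is integrable by Lemma~\ref{lem:formula}. So $\vol M(\gamma)=V(\gamma)+\int\max(-n_\gamma,0)\,\dd\!\vol$ is finite.
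\end{proof}

\subsection{Rate of divergence}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Recall that $d$ is the infimum of the numbers $a$ such that the $\eps$-neighborhood of $\gamma$ has area $O(\eps^{2-a})$. Weil--Petersson quasicircles are rectifiable, so $V_{R,\eps}\to\infty$ here. By Lemma~\ref{lem:formula} and \eqref{eq:k}, for every $a>d$,
\[
V_{R,\eps}\le C+C\int_{D\cup\gamma}\max\bigl(\eps,\dist(z,\gamma)\bigr)^{-2}\dd^2z=O(\eps^{-a}).
\]

Suppose now that $V_{R,\eps}=O(\eps^{-b})$ with $1<b<a<d$. Theorem~\ref{thm:lower} gives $|\gamma|=0$. Together with \eqref{eq:pN} and a sum over dyadic scales, it also gives $\int_DR^a(1-p)^2\omega<\infty$. Let $D_c=D\cap\{R>c\}$ for small $c>0$. Green's formula for the functions $R^a-c^a$ and $s$, with \eqref{eq:liouville}, shows that $\int_{D_c}(apR^a-R^a+c^a)\,\omega$ is a bounded boundary term on $\partial B$. Hence
\[
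(a-1)\int_{D_c}R^a\omega\le a\int_{D_c}R^a(1-p)\,\omega+C .
\]
By the Cauchy--Schwarz inequality, the left side stays bounded as $c\to0$. Thus $\dist(\cdot,\gamma)^{a-2}$ is integrable near $\gamma$, and the $\eps$-neighborhood of $\gamma$ has area $O(\eps^{2-a})$. This contradicts $a<d$.
\end{proof}

\section{Proof of the pointwise inequality}\label{sec:pointwise}

We prove Proposition~\ref{prop:Q}. All quantities are now functions of $(\phi,\tau,\sigma)$, defined as in Section~\ref{sec:form}, and $T=\tau^2+\sigma^2\le9/4$.

\subsection{Outside the unit disk}
Let $q\ge1$ and put $\kappa=\nu/m$. Then $\beta=1$ and $mr=p-\phi_1=\nu+m-1$. By \eqref{eq:J} and \eqref{eq:UQ},
\[
Q=(1-\kappa)J+\nu+\nu^2=(1-\kappa)|P|^2+\frac\nu2(2\nu+1+\kappa).
\]
This is nonnegative if $\kappa\le1$. If $\kappa>1$, we use
\[
4|P|^2\le(3+q|v|)^2\le(1+q^2)(9+|v|^2)=2m(9+2\nu)
\]
and $\nu\ge\kappa$ to get
\[
\frac{2Q}m\ge(1-\kappa)(9+2\nu)+\kappa(2\nu+1+\kappa)=2\nu+\kappa^2-8\kappa+9\ge(\kappa-3)^2\ge0 .
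\]

\subsection{Inside the unit disk}
Let $0<q<1$. Then $t=1-q$, $m=1-t+t^2/2\in[\frac12,1]$, and \eqref{eq:rbeta} becomes
\begin{equation}\label{eq:rin}
mr=\nu+m-1-\delta+t^2\phi_1=1+2\log m-(1-t^2)\phi_1,\qquad\beta=q(4-3q).
\end{equation}
By \eqref{eq:J}, $m(\tau+\nu)-J=\nu+(1-\nu)\tau-\phi_2\sigma-T$. Thus $Q=Q_r$, where
\[
Q_c:=(1-c)T+c(1-\nu)\tau+(\beta-c)\phi_2\sigma+(1+c)\nu
\]
is affine in $c$. Completing the squares in $\tau$ and $\sigma$ shows that $Q_c\ge0$ whenever
\begin{equation}\label{eq:criterion}
c<1\qquad\text{and}\qquad c^2(1+\nu)^2+(\beta-c)^2\phi_2^2\le4\nu .
\end{equation}
We will use the bounds
\begin{equation}\label{eq:bounds}
0\le\beta\le\tfrac43,\qquad\phi_2^2\le2\nu,\qquad|(\beta-1)\phi_2|\le q(1-q)|3q-1|\le\tfrac14 .
\end{equation}
The last one is clear for $q\le\frac23$. For $q\ge\frac23$, the inequality of arithmetic and geometric means for $\frac53q$, $\frac{14}3(1-q)$ and $3q-1$ gives the bound $\frac9{70}(\frac{11}9)^3<\frac14$. By \eqref{eq:criterion} and \eqref{eq:bounds}, we always have $Q_0\ge0$.

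\medskip
\noindent\textbf{Case 1: $r\ge0$ and $\nu\le\frac12$.} By \eqref{eq:rin} and $1-m\ge t/2$,
\[
m(\nu-r)=(1-m)(1-\nu)+\delta-t^2\phi_1\ge t/4-t^2q\ge0 .
\]
So $0\le r\le\nu$, and it suffices to check \eqref{eq:criterion} for $c=\nu$. By \eqref{eq:bounds} this follows from $\nu(1+\nu)^2+2(\frac43-\nu)^2\le4$. The left side is convex on $[0,\frac12]$, with values $\frac{32}9$ and $\frac{181}{72}$ at the endpoints.

\medskip
\noindent\textbf{Case 2: $0\le r\le1$ and $\nu\ge\frac12$.} Here $|1-\nu|\le\nu$ and $|(\beta-1)\phi_2|\le\nu/2$. So $Q_1\ge2\nu-\frac32\cdot\frac{\sqrt5}2\nu>0$, and $Q_r\ge0$.

\medskip
\noindent\textbf{Case 3: $r>1$.} Since $1+2\log m\le m$, the second expression for $mr$ in \eqref{eq:rin} forces $\phi_1<0$. Put $a=\nu-1$ and $b=r-1>0$. The first expression gives $mb\le a$. Also $a=m-1-\phi_1\le m$, so $b\le1$. Using $b\phi_2^2/a\le p/m\le1$, we obtain
\[
\sqrt{(1+b)^2a^2+b^2\phi_2^2}\le(1+b)a+\frac{b^2\phi_2^2}{2(1+b)a}\le(1+b)a+\frac14 .
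\]
Now write $\beta-r=(\beta-1)-b$ and apply \eqref{eq:bounds} and $T\le\frac94$:
\[
Q_r\ge(2+b)(1+a)-\frac94b-\frac32\Bigl((1+b)a+\frac14\Bigr)-\frac38=(1-b)\Bigl(\frac54+\frac a2\Bigr)\ge0 .
\]

\medskip
\noindent\textbf{Case 4: $r<0$.} We check \eqref{eq:criterion} for $c=r$, by comparing $\phi$ with the point $q$ on the positive axis. Put $\ell=q-\phi_1\in[0,2q]$ and $\nu_0=t^2/2$, and define $r_0$ by $mr_0=q^2(2-q)-1-2\log m$. Then
\[
\nu=\nu_0+\ell,\qquad\phi_2^2\le2q\ell,\qquad0<|r|=r_0-\frac{1-t^2}m\,\ell .
\]
The function $mr_0$ of $t$ vanishes at $t=0$. Since $2m(2+2t+t^2)=4+t^4$, its derivative satisfies
\[
q\,(2/m-1-3t)\le(1-t)(1-t+t^2).
\]
Integrating, we get $mr_0\le\frac5{12}$ and
\[
mr_0\le t-t^2+\tfrac23t^3-\tfrac14t^4=mt+\tfrac1{12}t^3(2-3t).
\]
As $m\ge\frac12$ and $t^2(2-3t)\le\frac{32}{243}$, it follows that $r_0\le\min(\frac56,1.03\,t)$. Use the second bound for $t\le\frac45$ and the first for $t\ge\frac45$. In both ranges $r_0(1+\nu_0)\le1.4\,t$, so $r_0^2(1+\nu_0)^2\le4\nu_0$. It therefore suffices to show that
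\begin{equation}\label{eq:last}
r^2(1+\nu)^2-r_0^2(1+\nu_0)^2+2q\ell(\beta+r_0)^2\le4\ell .
\end{equation}

Suppose $q\ge\frac14$. Then $1-t^2\ge\frac7{16}>mr_0$, so $|r|\le r_0(1-\ell)$ and $|r|(1+\nu)\le r_0(1+\nu_0)$. Moreover,
\[
\beta+r_0\le1.03+3q(1-q)=2.5-1.2\,q-3(q-0.7)^2 .
\]
The maximum of $q(2.5-1.2\,q)^2$ on $[0,1]$ is $\frac{625}{324}<2$, and \eqref{eq:last} follows.

Suppose $q\le\frac14$. Then $\beta\le\frac{13}{16}$ and $2+\nu+\nu_0\le3+q^2\le\frac{49}{16}$. Since $|r|\le r_0\le\frac56$, the left side of \eqref{eq:last} is at most
\[
\Bigl(\frac{25}{36}\cdot\frac{49}{16}+\frac12\Bigl(\frac{13}{16}+\frac56\Bigr)^2\Bigr)\ell\le3.5\,\ell .
\]
This completes the proof of Proposition~\ref{prop:Q}. \qed

\end{document}
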